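\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\SL}{\mathrm{SL}}
\newtheorem{teorema}{Theorem}[section]
\newtheorem{corolario}[teorema]{Corollary}
\newtheorem{lema}[teorema]{Lemma}
\newtheorem{prop}[teorema]{Proposition}
\theoremstyle{definition}
\newtheorem{definicao}[teorema]{Definition}
\newtheorem{exemplo}[teorema]{Example}
\newtheorem{observacao}[teorema]{Remark}

\begin{document}

\begin{center}
{\Large\bf Partial Actions Without a Hausdorff Envelope}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the non-Hausdorff envelope of a partial action cannot in general be avoided, even if one may change the discrete group and work up to Morita equivalence. A countable group is locally finite if and only if all its free partial actions on the Cantor set are equivalent to global actions on Hausdorff spaces. Partial actions of free groups on the Cantor set always have inner amenable groupoids, but some free minimal partial action of $\SL_4(\Z)$ does not. This answers a question of Buss and Kranz. Finally, every nontrivial countable group has a partial action on a one-dimensional space whose crossed product is not Morita equivalent to any crossed product of a commutative C*-algebra by a discrete group.
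\end{abstract}

\section{Introduction}

Since their introduction in \cite{Exel,Mc}, partial actions have often been studied by comparing them with global ones. Abadie \cite{Abadie} proved that each partial action on a space is a restriction of a global action, its envelope. If the envelope space is Hausdorff, then the partial crossed product is Morita equivalent to a global crossed product of a commutative algebra. If it is not, then Abadie's substitute for that algebra is noncommutative. Exel, Giordano and Gon\c calves \cite{EGG} identified this substitute with the C*-algebra of an \'etale equivalence relation. They also showed that, on a compact space, the envelope is Hausdorff exactly when all domains are clopen.

These results keep the group fixed. But one groupoid can come from many groups, and a change of group may remove the difficulty. For instance, the partial actions of $\Z$ on the Cantor set studied in \cite{EGG} all acquire a Hausdorff envelope when $\Z$ is replaced by a free group (Example \ref{ex:free}). At the level of algebras there is still more freedom: every stable UCT Kirchberg algebra comes from a global action on a Hausdorff space \cite{Wu}. So it is natural to ask whether partial actions, up to Morita equivalence, give anything that global actions do not.

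The closest earlier work is that of Buss and Kranz \cite{BK}. They found \'etale groupoids that come from no partial action, and the first ones that are not inner amenable in the sense of Anantharaman-Delaroche \cite{AD}. Inner amenability is an approximation property of global transformation groupoids, which is used in \cite{AD} to relate several notions of exactness. It holds for partial actions with clopen domains, and \cite[Remark 6.6]{BK} asks whether it holds for all partial actions.

In this paper we show that partial actions go beyond global ones in three senses: as groupoids, with respect to inner amenability, and as C*-algebras. For the first two, we compare nearby fibers of a bundle of groupoids, as Buss and Kranz do. In our bundle the special fiber is an open subgroupoid of the other fibers rather than a cover of them, so the bundle is still a partial action. Our C*-algebraic example is one-dimensional, and we do not know whether there is one on the Cantor set. Our obstructions also say nothing about orbit equivalence, which forgets the topology of the groupoid.

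Section 2 fixes the terminology. In Section 3 we characterize the groups whose free partial actions on the Cantor set are all equivalent to global actions, and we give minimal counterexamples. Section 4 deals with inner amenability, and Section 5 with crossed products.

\section{Partial Actions, Cocycles and Envelopes}

All groups are countable and discrete. Spaces carrying an action are locally compact, Hausdorff and second countable, and groupoids are \'etale and Hausdorff.

\begin{definicao}
A \emph{partial action} of $G$ on $X$ is a family of homeomorphisms $h_t:X_{t^{-1}}\to X_t$, $t\in G$, between open subsets of $X$, such that $h_e=\mathrm{id}_X$, $h_{t^{-1}}=h_t^{-1}$, and $h_{tu}$ extends $h_th_u$. Its groupoid is $G\ltimes X=\{(t,x):x\in X_{t^{-1}}\}$, where $(t,x)$ has source $x$ and range $h_t(x)$. The action is \emph{free} if this groupoid is principal, and \emph{minimal} if all orbits are dense.
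\end{definicao}

A \emph{cocycle} on a groupoid $\cG$ with unit space $X$ is a locally constant homomorphism $c$ from $\cG$ to a group $G$. It is \emph{pure} if $c^{-1}(e)=X$. In that case each $c^{-1}(t)$ is an open bisection, and these bisections form a partial action of $G$ with groupoid $\cG$. Conversely, $(t,x)\mapsto t$ is a pure cocycle on $G\ltimes X$. Hence any open subgroupoid of $G\ltimes X$ containing $X$ is the groupoid of a partial action of $G$, and also of any group containing $G$.

\begin{definicao}
A partial action, or its groupoid, is \emph{globalizable} if the groupoid is equivalent, in the sense of \cite{MRW}, to $\Gamma\ltimes Y$ for a global action of some group $\Gamma$ on some space $Y$.
\end{definicao}

We stress that $\Gamma$ need not be related to $G$, and that $Y$ must be Hausdorff. The next criterion is essentially known; compare \cite{KS}.

\begin{prop}\label{prop:crit}
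Let the unit space $X$ of $\cG$ be compact and totally disconnected. If $\cG$ is globalizable, then it has a cocycle whose fibers $c^{-1}(t)$ are all compact. If $\cG$ has a pure cocycle with compact fibers, then it is globalizable.
\end{prop}

\begin{proof}
Let $Z$ be an equivalence between $\cG$ and $\Gamma\ltimes Y$. Then $\Gamma$ acts freely and properly on the right of $Z$, and $Z/\Gamma=X$. The covering $Z\to X$ has a continuous section $\tau$, since $X$ is compact and totally disconnected. The formula $\gamma\,\tau(s(\gamma))=\tau(r(\gamma))\,c(\gamma)$ defines a cocycle $c$. Each fiber $c^{-1}(t)$ is a closed subset of $\{\gamma:\gamma\tau(X)\cap\tau(X)t\neq\emptyset\}$, and this set is compact because $\cG$ acts properly on $Z$.

A pure cocycle with compact fibers gives a partial action with clopen domains. Its envelope space is Hausdorff by \cite[Proposition 3.1]{EGG}. Now $\cG$ is the reduction of the envelope action to the open set $X$, which meets every orbit.
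\end{proof}

\begin{exemplo}\label{ex:free}
This example is well known. Let $h:U\to V$ be a homeomorphism between open subsets of the Cantor set, and let $\Z$ act partially by the powers of $h$. Partition $U$ into compact open sets $U_i$. Sending $(1,x)$ to $a_i$ for $x\in U_i$ defines a pure cocycle with compact fibers into the free group on the letters $a_i$. So the action is globalizable, although its own envelope is not Hausdorff when $U$ is not closed.
\end{exemplo}

\section{Groups whose partial actions on the Cantor set are globalizable}

One construction provides all our examples on the Cantor set.

Let $S$ be a nonempty finite symmetric subset of $G\setminus\{e\}$, and consider the graph on $G$ with edges $\{g,tg\}$, $t\in S$. Let $\Omega$ be the compact space of all colorings of these edges by $0,1,2$, with the action
$$(k\omega)(\{g,g'\})=\omega(\{gk,g'k\}).$$
By \cite{HM} there is a free action of $G$ on a Cantor set $W$ with an invariant probability measure. Put $Y=\Omega\times W$, with the diagonal action, and write its points as $y=(\omega,w)$. The sets
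\begin{align*}
K&=Y\cup\{(t,y):t\in S,\ \omega(\{e,t\})=1\},\\
K_+&=Y\cup\{(t,y):t\in S,\ \omega(\{e,t\})\neq0\}
\end{align*}
are compact, open and symmetric in $G\ltimes Y$. They generate open subgroupoids $\cK\subseteq\cH$, respectively. Note that $(g,y)\in K^n$ exactly when $\omega$ has a path from $e$ to $g$ consisting of at most $n$ edges of color $1$.

Let $C$ be a Cantor set with a base point $0$, regarded as a groupoid of units, and define
$$\cG_{G,S}=(\cK\times C)\ \cup\ \big(\cH\times(C\setminus\{0\})\big).$$
This is an open subgroupoid of $G\ltimes(Y\times C)$ containing all units. Hence it is the groupoid of a free partial action of $G$ on the Cantor set $Y\times C$. Its finite orbits are dense, because the colorings with finitely many nonzero edges are dense in $\Omega$. The open sets $(K^n\times C)\cup(\cH\times(C\setminus\{0\}))$ increase to $\cG_{G,S}$. Therefore:
\begin{equation}\label{eq:cpt}
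\text{if $L\subseteq\cG_{G,S}$ is compact, then $\{\gamma:(\gamma,0)\in L\}\subseteq K^n$ for some $n$.}
\end{equation}

\begin{prop}\label{prop:nococycle}
If $S$ is suitably chosen in a group $G$ that is not locally finite, then $\cG_{G,S}$ has no cocycle with compact fibers.
\end{prop}

\begin{proof}
Let $S_0$ be a finite symmetric set generating an infinite subgroup, and put $S=(S_0\cup S_0^2)\setminus\{e\}$. Given $m\geq 1$, choose distinct elements $e=g_0,g_1,\dots,g_{2m+1}$ with $g_{i+1}\in S_0g_i$. Give color $1$ to the edges of the path
$$g_0,\ g_2,\ \dots,\ g_{2m},\ g_{2m+1},\ g_{2m-1},\ \dots,\ g_1,$$
color $2$ to $\{g_0,g_1\}$, and color $0$ to all other edges. For a point $y$ with this coloring, the arrow $\gamma_m=(g_1,y)$ lies in $K_+\cap\cK$ but not in $K^{2m}$.

Suppose that $c$ is a cocycle with compact fibers. Since $K$ is compact and $c$ is locally constant, there is $v\in C\setminus\{0\}$ with $c(\gamma,v)=c(\gamma,0)$ for all $\gamma\in K$. As $K$ generates $\cK$, the same equality holds on $\cK$. The arrows $(\gamma_m,v)$ lie in the compact set $K_+\times\{v\}$, so $c(\gamma_m,0)=c(\gamma_m,v)$ takes only finitely many values. Thus all $(\gamma_m,0)$ lie in one compact set, contradicting \eqref{eq:cpt}.
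\end{proof}

\begin{teorema}\label{thm:lf}
A countable group $G$ is locally finite if and only if every free partial action of $G$ on the Cantor set is globalizable.
\end{teorema}

\begin{proof}
One implication follows from Propositions \ref{prop:crit} and \ref{prop:nococycle}.

For the other, let $G$ be locally finite, and let $\cG$ be the groupoid of a free partial action on the Cantor set $X$. Let $L\supseteq X$ be compact, open and symmetric in $\cG$. Its labels generate a finite subgroup $H$ of $G$, so $L$ generates the compact open subgroupoid $L^{|H|}$. Hence $\cG$ is an increasing union of compact open equivalence relations $X=\cG_0\subseteq\cG_1\subseteq\cdots$.

The quotient $X/\cG_n$ is compact, Hausdorff and totally disconnected. The image of $\cG_{n+1}\setminus\cG_n$ in its square is compact and misses the diagonal. So there is a locally constant $\psi_n:X\to\Z$, constant on $\cG_n$-classes, with $\psi_n(x)\neq\psi_n(y)$ for all $(x,y)\in\cG_{n+1}\setminus\cG_n$. Then
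$$c(x,y)=\big(\psi_n(x)-\psi_n(y)\big)_{n\geq0}\ \in\ \bigoplus_{n\geq 0}\Z$$
is a cocycle. On $\cG_{n+1}\setminus\cG_n$ its last nonzero coordinate is the $n$th. Thus $c$ is pure and has compact fibers, and Proposition \ref{prop:crit} applies.
\end{proof}

The groupoids $\cG_{G,S}$ are far from minimal. The next result repairs this, at the price of a factor $\Z$.

\begin{prop}\label{prop:min}
Let $G$ act freely on a Cantor set $X_0$. Let $\cG_0$ be an open subgroupoid of $G\ltimes X_0$ that contains $X_0$ and whose finite orbits are dense. Then $\cG_0$ is the reduction, to a closed set, of the groupoid of a free minimal partial action of $G\times\Z$ on the Cantor set.
\end{prop}

\begin{proof}
Let $\zeta$ generate the factor $\Z$, and let $\chi:G\times\Z\to\Z$ be the projection. We write arrows as pairs (range, source), and we let $c_0:\cG_0\to G$ be the canonical cocycle. We construct:
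\begin{itemize}
\item spaces $X_n=X_0\times I_n$ with $I_n$ finite, and relations $\cG_n=\cG_0\times(I_n\times I_n)$;
\item continuous surjections $p_n:X_{n+1}\to X_n$;
\item locally constant maps $b_n:X_n\to G\times\Z$, with $b_0=e$, such that the cocycle $c_n(x,y)=b_n(x)c_0(\bar x,\bar y)b_n(y)^{-1}$ is pure.
\end{itemize}
Here $\bar x$ is the $X_0$-coordinate of $x$. For each $X_n$ we fix an enumerated base of nonempty clopen sets.

Suppose stage $n$ is done. Finite orbits are dense in $X_n$. So there is a nonempty finite $\cG_n$-invariant set $F_n$ whose image in $X_m$ meets the first $n$ basic sets of $X_m$, for every $m\leq n$. Choose an injection $a:F_n\to G\times\Z$ with $c_n(f,f')=a(f)a(f')^{-1}$ whenever $f$ and $f'$ are related. This can be done on each orbit by purity, and different orbits can be separated by powers of $\zeta$. Put $D=a(F_n)^{-1}a(F_n)$.

If $c_n(x,y)\in D$, then $\bar x=g\bar y$ with $g$ in a fixed finite subset of $G$. Since $G$ acts freely on $X_0$, the pairs of this kind with $x\neq y$ lie in a compact subset of $X_n\times X_n$ that misses the diagonal. Hence some locally constant $k:X_n\to\{1,2,\dots\}$ takes different values at the two points of each such pair. Fix an integer $N>2\max|\chi\circ a|+2\max|\chi\circ b_n|$, and set $X_{n+1}=X_n\times(\{*\}\sqcup F_n)$ and
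\begin{align*}
b_{n+1}(x,*)&=b_n(x), & p_n(x,*)&=x,\\
b_{n+1}(x,f)&=a(f)\,\zeta^{Nk(x)}\,b_n(x), & p_n(x,f)&=f.
\end{align*}

We check that $c_{n+1}$ is pure. Suppose $c_{n+1}((x,f),(y,f'))=e$. Applying $\chi$ gives $k(x)=k(y)$. As $\zeta$ is central, $c_n(x,y)=a(f)^{-1}a(f')\in D$. So $x=y$, and then $f=f'$. An arrow between $(x,f)$ and $(y,*)$ has nonzero image under $\chi\circ c_{n+1}$. On arrows between $(x,*)$ and $(y,*)$, the cocycle $c_{n+1}$ equals $c_n$. This proves purity.

The relation $\cG_n$ acts on $X_{n+1}$ along $p_n$: an arrow $(x',x)$ sends $(x,*)$ to $(x',*)$, and an arrow $(f',f)$ within $F_n$ sends $(x,f)$ to $(x,f')$ for every $x$. This identifies $\cG_n\ltimes X_{n+1}$ with an open subgroupoid of $\cG_{n+1}$, on which $c_{n+1}$ agrees with $c_n$. Consequently $\cG_n$ acts on $X_\infty=\varprojlim(X_n,p_n)$, and $\cG_n\ltimes X_\infty$ is open in $\cG_{n+1}\ltimes X_\infty$. The union $\cG_\infty$ of these groupoids is principal and \'etale, and the $c_n$ define a pure cocycle on it.

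Every $\cG_{n+1}$-orbit contains points $(x,f)$ for all $f\in F_n$. So the image in $X_n$ of any $\cG_\infty$-orbit contains $F_n$, and $\cG_\infty$ is minimal. Its orbits are infinite because $|I_n|\to\infty$, so $X_\infty$ is a Cantor set. Finally, the maps $x\mapsto(x,*)$ embed $X_0$ as a closed subset of $X_\infty$. The reduction of each $\cG_n\ltimes X_\infty$ to this set is $\cG_0$.
\end{proof}

A cocycle with compact fibers restricts to one on any closed reduction. We therefore obtain:

\begin{corolario}
If $G$ is not locally finite, then $G\times\Z$ has a free minimal partial action on the Cantor set that is not globalizable. In particular, $\Z^2$ has one.
\end{corolario}

\section{Inner amenability of partial actions}

Recall that a function $\varphi$ on a groupoid is \emph{positive definite} if the matrix $[\varphi(\gamma_i\gamma_j^{-1})]$ is positive semidefinite whenever $\gamma_1,\dots,\gamma_n$ have a common source.

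\begin{definicao}[\cite{AD}]
A function $f$ on $\cG\times\cG$ is \emph{properly supported} if, for every compact $L\subseteq\cG$, its support meets $L\times\cG$ and $\cG\times L$ in compact sets. The groupoid $\cG$ is \emph{inner amenable} if, for every compact $L\subseteq\cG$ and every $\varepsilon>0$, there is a bounded, continuous, properly supported, positive definite function $f$ on $\cG\times\cG$ with $|f(\gamma,\gamma)-1|<\varepsilon$ for all $\gamma\in L$.
\end{definicao}

If $c$ is a cocycle with compact fibers, then the indicator function of $\{(\gamma,\gamma'):c(\gamma)=c(\gamma')\}$ works for all $L$ and $\varepsilon$. So inner amenability is an approximate form of the condition in Proposition \ref{prop:crit}. Amenable groupoids are inner amenable (see \cite{BK}), and hence so are all partial actions of amenable groups. We first show that free groups behave just as well, although by Theorem \ref{thm:lf} their partial actions need not be globalizable.

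\begin{teorema}\label{thm:free}
The groupoid of any partial action of a free group on the Cantor set is inner amenable.
\end{teorema}

\begin{proof}
Let $\cG$ be the groupoid, $X$ its unit space and $c$ its canonical cocycle. Let $L\supseteq X$ be compact, open and symmetric. The finite set $c(L)$ involves only finitely many free generators. In the subgroup they generate, choose a ball $B=\{g:|g|\leq R\}$ containing $c(L)$. It is a finite set.

For $i\geq1$, call $x\in X$ \emph{$i$-bad} if it is the source of an arrow in $L^{2^{i+1}}\setminus L^{2^i}$ with label in $B$. The set $U_i$ of points that are not $i$-bad is clopen. By purity, at most $|B|$ arrows with source $x$ have label in $B$. So each $x$ is $i$-bad for at most $|B|$ values of $i$. Put
$$L_i=\{\gamma\in L^{2^i}:\ c(\gamma)\in B,\ s(\gamma)\in U_i,\ r(\gamma)\in U_i\}.$$
This set is compact, open and symmetric. By the definition of $U_i$, a product of two elements of $L_i$ lies in $L_i$ as soon as its label is in $B$.

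Let $\cH_i$ be the open subgroupoid generated by $L_i$. We claim that $\cH_i\cap c^{-1}(g)$ is compact for every $g$. Write an element $\gamma$ of this set as $\gamma_m\cdots\gamma_1$, with all $\gamma_j\in L_i$ and $m\geq1$ minimal. Put $g_0=e$ and $g_j=c(\gamma_j\cdots\gamma_1)$. In the tree metric $d(u,v)=|uv^{-1}|$, consecutive $g_j$ are at distance at most $R$. Suppose that $|g_j|\geq|g_{j-1}|$ and $|g_j|\geq|g_{j+1}|$ for some $0<j<m$. The four-point inequality gives
\begin{align*}
d(g_{j-1},g_{j+1})+|g_j|&\leq\max\big\{|g_{j-1}|+d(g_j,g_{j+1}),\ |g_{j+1}|+d(g_{j-1},g_j)\big\}\\
&\leq|g_j|+R.
\end{align*}
Then $\gamma_{j+1}\gamma_j\in L_i$, contrary to the minimality of $m$. So no such $j$ exists, and $|g_1|<\dots<|g_m|$. It follows that $m\leq|g|+1$. Thus $\cH_i\cap c^{-1}(g)$ is the intersection of $c^{-1}(g)$ with the compact set $\bigcup_{m\leq|g|+1}L_i^m$, which proves the claim.

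By the claim, $\{(\gamma,\gamma')\in\cH_i\times\cH_i:c(\gamma)=c(\gamma')\}$ is a clopen subgroupoid of $\cG\times\cG$, and its indicator function $f_i$ is properly supported. As the indicator function of a subgroupoid, $f_i$ is positive definite. For $\gamma\in L$ we have $f_i(\gamma,\gamma)=1$ unless $s(\gamma)$ or $r(\gamma)$ is $i$-bad. Hence the average $f$ of $f_1,\dots,f_N$ satisfies $1-2|B|/N\leq f(\gamma,\gamma)\leq1$ on $L$, and it suffices to take $N$ large.
\end{proof}

The conclusion already fails for an extension of a free group by $\Z^2$. To see this we use the following analogue of the argument in Proposition \ref{prop:nococycle}.

\begin{lema}\label{lem:phi}
Suppose that $\cG_{G,S}$ is inner amenable, and let $\varepsilon>0$. Then there are $n\geq 1$ and a bounded continuous positive definite function $\varphi$ on $\cK$ such that $|\varphi-1|<\varepsilon$ on $K$, and $\varphi=0$ on $(K_+\cap\cK)\setminus K^n$.
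\end{lema}

\begin{proof}
Take $f$ as in the definition, for $K\times\{0\}$ and $\varepsilon$. By compactness of $K$, for some $v\in C\setminus\{0\}$ close to $0$ the function
$$\varphi(\gamma)=f\big((\gamma,v),(\gamma,0)\big),\qquad\gamma\in\cK,$$
satisfies $|\varphi-1|<\varepsilon$ on $K$. It is positive definite, being the composition of $f$ with a homomorphism. The set $K_+\times\{v\}$ is compact and $f$ is properly supported. So the arrows $(\gamma,0)$ with $\gamma\in K_+\cap\cK$ and $\varphi(\gamma)\neq0$ lie in one compact set. Now apply \eqref{eq:cpt}.
\end{proof}

We can now answer the question of \cite{BK}.

\begin{teorema}\label{thm:notinner}
Every countable group containing $\Z^2\rtimes\SL_2(\Z)$, for example $\SL_3(\Z)$, has a free partial action on the Cantor set whose groupoid is not inner amenable. The group $\SL_4(\Z)$ has one that is also minimal.
\end{teorema}

\begin{proof}
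Let $\alpha,\beta,\sigma$ freely generate a subgroup $F$ of $\SL_2(\Z)$. Put
$$A=\Z^2,\qquad \Lambda=A\rtimes\langle\alpha,\beta\rangle,\qquad G=A\rtimes F.$$
Let $S_\Lambda$ consist of $\alpha$, $\beta$, the standard generators of $A$, and their inverses. Put $S=S_\Lambda\cup\{\sigma^{\pm1}\}$. We show that $\cG_{G,S}$ is not inner amenable.

Since $\langle\alpha,\beta\rangle$ is not amenable, the pair $(\Lambda,A)$ has relative property (T) \cite{Burger}. We use it in the following standard form \cite{Jol}. For $\eta=1/200$ there is $0<\varepsilon\leq\eta$ such that any positive definite function $\psi$ on $\Lambda$ with $|\psi-1|<\varepsilon$ on $S_\Lambda\cup\{e\}$ satisfies $|\psi-1|<\eta$ on $A$. Suppose that $\cG_{G,S}$ is inner amenable, and let $\varphi$ and $n$ be given by Lemma \ref{lem:phi} for this $\varepsilon$.

\smallskip
\emph{A random coloring.} Given $N\geq1$, let $V$ be a uniformly random translate of the periodic set
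$$\{(i,j)\in\Z^2:\ i \bmod 2N\in\{0,\dots,N-1\}\}.$$
Define a random set $U\subseteq G$ by taking $U\cap Ag=V_gg$, with an independent copy $V_g$ of $V$ for each coset. The law of $V$ is translation invariant. So the law of $U$ does not depend on the coset representatives, and is invariant under right translations.

Give the edge $\{u,\sigma u\}$ color $2$ when $u\notin U$, and give all other edges color $1$. The product of the law of this coloring with the invariant measure on $W$ is a $G$-invariant probability measure $\mu$ on $Y$. For $y$ in its support, $(\lambda,y)\in\cK$ for all $\lambda\in\Lambda$, and $(\lambda,y)\in K$ for all $\lambda\in S_\Lambda$.

Let $E$ be the event that $U$ contains no element of $A$ of $S$-length at most $n$. There are finitely many such elements, so $\mu(E)\to1/2$ as $N\to\infty$. Fix $N$ with $\mu(E)\geq1/4$. Put $z=(N,0)\in A$ and $z'=\sigma z^{-1}\sigma^{-1}\in A$.

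For $y\in E$ we have $e\notin U$, and hence $z\in U$. Thus $(\sigma,zy)\in K$, and
\begin{equation}\label{eq:three}
(\sigma,y)=(z',\sigma zy)\,(\sigma,zy)\,(z,y)\ \in\ K_+\cap\cK .
\end{equation}
On the other hand, any path from $e$ to $\sigma$ projects to a path in the Cayley tree of $F$. It must therefore use an edge $\{u,\sigma u\}$ with $u\in A$. If the path has at most $n$ edges, then $u$ has length at most $n$, and this edge has color $2$. So $(\sigma,y)\notin K^n$, and we conclude that
\begin{equation}\label{eq:zero}
\varphi(\sigma,y)=0\qquad\text{for almost every } y\in E.
\end{equation}

\smallskip
\emph{Rigidity.} For $\gamma\in\cK$ put
$$\Delta(\gamma)=\big(\varphi(r(\gamma))+\varphi(s(\gamma))-2\,\mathrm{Re}\,\varphi(\gamma)\big)^{1/2}.$$
Realize the kernel $\varphi(\gamma\gamma'^{-1})$ on each source fiber by vectors $\xi_\gamma$ in a Hilbert space. Then $\Delta(\gamma\gamma'^{-1})=\|\xi_\gamma-\xi_{\gamma'}\|$, so $\Delta$ is subadditive on products. Also $\Delta\leq2\sqrt\eta$ on $K$.

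By invariance of $\mu$, the function $\psi(\lambda)=\int\varphi(\lambda,y)\,d\mu(y)$ is positive definite on $\Lambda$. It is within $\varepsilon$ of $1$ on $S_\Lambda\cup\{e\}$. Hence, for every $a\in A$,
$$\int\Delta(a,y)^2\,d\mu(y)=2\psi(e)-2\,\mathrm{Re}\,\psi(a)\leq4\eta .$$
We apply this to $z$ and $z'$. By \eqref{eq:three}, subadditivity and the invariance of $\mu$,
$$\Big(\int_E\Delta(\sigma,y)^2\,d\mu(y)\Big)^{1/2}\leq6\sqrt\eta<\frac12 .$$
But \eqref{eq:zero} gives $\Delta(\sigma,y)^2\geq2-2\varepsilon\geq1$ on $E$, and $\mu(E)\geq1/4$. This contradiction proves the first assertion.

Inner amenability passes to closed reductions, by restricting $f$. So Proposition \ref{prop:min} gives a free minimal partial action of $G\times\Z$ on the Cantor set whose groupoid is not inner amenable. The maps $(x,t,u)\mapsto(gx+tv,\,t,\,u+kt)$ of $\Z^2\oplus\Z\oplus\Z$, with $g\in F$, $v\in\Z^2$ and $k\in\Z$, form a copy of $G\times\Z$ in $\SL_4(\Z)$. This proves the second assertion.
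\end{proof}

\begin{corolario}
Inner amenability does not pass to open subgroupoids.
\end{corolario}

\begin{proof}
The groupoid $\cG_{G,S}$ is open in the groupoid of the global action of $G$ on $Y\times C$, which is inner amenable.
\end{proof}

\section{A partial crossed product that is not a global one}

The obstructions found so far concern groupoids. They do not prevent the crossed product from having a global model with a quite different groupoid. For example, glue two copies of $\mathbb R$ along $(-\infty,0)$ by a partial action of $\Z/2$. The crossed product is the algebra of $C_0$-functions $\mathbb R\to M_2$ that are diagonal on $[0,\infty)$. This is also the crossed product of the global action of $\Z/2$ on a tripod that exchanges two legs and fixes the third. Thus stabilizers can imitate inseparable points. We now choose the orbit space so that they cannot.

A \emph{dendrite} is a locally connected metrizable continuum that contains no circle. In a dendrite, the intersection of two connected sets is connected \cite[Chapter X]{Nadler}. De Groot and Wille \cite{dGW} constructed a dendrite whose branch points are dense and have pairwise distinct finite orders. Let $M$ be this dendrite with one endpoint removed. Then $M$ is connected, locally connected, locally compact and not compact, and it contains no square $[0,1]^2$. Since the order of a point is a local invariant,
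\begin{equation}\label{eq:rigid}
\text{no two disjoint nonempty open subsets of $M$ are homeomorphic.}
\end{equation}

Fix a cut point $p$ of $M$ and a component $U$ of $M\setminus\{p\}$. Then $\overline U=U\cup\{p\}$, and $p$ also lies in the closure of $M\setminus\overline U$. Let $X=M\sqcup\overline U$, and let $\mathcal R$ be the \'etale equivalence relation that identifies the two copies of $U$. Given a nontrivial group $G$, choose $g\neq e$. Label the arrows from the second copy of $U$ to the first by $g$, and their inverses by $g^{-1}$. This is a pure cocycle, so $\mathcal R$ is the groupoid of a free partial action of $G$ on $X$.

The orbit space is $T=M\cup\{p'\}$, where $p'$ is the second copy of $p$. It is $T_1$, connected and locally connected. It is not compact, because it retracts onto $M$. The quotient map $X\to T$ is a local homeomorphism, so $C_0(X)\rtimes G=C^*(\mathcal R)$ is a Fell algebra with spectrum $T$ \cite{CHR}.

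\begin{teorema}\label{thm:cstar}
The algebra $C_0(X)\rtimes G$ is not Morita equivalent to the full or reduced crossed product of any global action of a countable group $\Gamma$ on a second countable locally compact Hausdorff space $Y$.
\end{teorema}

\begin{proof}
Suppose that $B$ is such a crossed product. Then $B$ is a Fell algebra \cite{HRW}, hence liminal and nuclear, and we may identify its spectrum with $T$. If the reduced crossed product is nuclear, then the action is amenable and the two crossed products agree \cite{AD87}. So we may assume that $B$ is the full crossed product. Put $Q=Y/\Gamma$. We use \cite{Williams} for general facts on crossed products.

\smallskip
\emph{Step 1. There is a continuous open surjection $q:T\to Q$ whose fiber over $\Gamma y$ is the dual $\widehat{\Gamma}_y$ of the stabilizer.}

The natural representation of $B$ on $\ell^2(\Gamma y)$ is irreducible, so $C_0(Y)$ acts on it by compact operators. Hence every orbit is closed and discrete. It follows that each irreducible representation of $B$ factors through
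$$C_0(\Gamma y)\rtimes\Gamma\ \cong\ \mathbb K(\ell^2(\Gamma y))\otimes C^*(\Gamma_y)$$
for a unique orbit $\Gamma y$. This defines $q$. It is onto, and it is continuous because invariant open subsets of $Y$ give ideals of $B$.

Each $C^*(\Gamma_y)$ is nuclear, so $\Gamma_y$ is amenable. The regular representation $\lambda_y$ of $B$ on $\ell^2(\Gamma)$ is therefore faithful on the quotient above. So $q$ maps the spectrum of an ideal $J$ onto $\{\Gamma y:\lambda_y(J)\neq0\}$. This set is open, since $y\mapsto\|\lambda_y(b)\|$ is lower semicontinuous for each $b\in B$.

In particular, $Q$ is $T_1$, connected and locally connected. It has no isolated point. Otherwise $Q$ would be a single point, and $T=\widehat\Gamma_y$ would be compact.

\smallskip
\emph{Step 2. The map $q$ is injective over a dense open subset of $Q$.}

Let $O\subseteq Q$ be nonempty and open. After shrinking, we may assume that $q(p),q(p')\notin O$. Let $(W_i)$ be a countable base for the preimage of $O$ in $Y$. The set $\{y\in W_i:\Gamma y\cap W_i=\{y\}\}$ is closed in $W_i$, and these sets cover the preimage because orbits are discrete. By Baire's theorem, one of them contains a nonempty open set $W$. The quotient map sends $W$ homeomorphically onto an open subset of $O$. So we may take $W$ connected and locally connected, and it has more than one point.

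For $\gamma\in\Gamma$, the set $\{w\in W:\gamma w\in W\}$ is open. It equals $\{w\in W:\gamma w=w\}$, which is closed in $W$. Hence all points of $W$ have the same stabilizer $H$, and $\Gamma W\cong(\Gamma/H)\times W$. The corresponding ideal of $B$ is Morita equivalent to $C_0(W)\otimes C^*(H)$. Thus $W\times\widehat H$ is homeomorphic to an open subset of $M$.

It follows that $\widehat H$ is compact, metrizable and locally connected. The space $W$ contains an arc and $M$ contains no square, so $\widehat H$ contains no arc. Therefore $\widehat H$ is finite and discrete. By \eqref{eq:rigid} it is a single point. So $q$ is injective over the image of $W$.

\smallskip
\emph{Step 3. The map $q$ is a homeomorphism, and the action is free.}

Let $a\neq b$ in $T$. After exchanging them if necessary, there are disjoint open sets $V$ and $N$ with $a\in\overline V$ and $b\in N$. This is clear if the two points can be separated. Otherwise $\{a,b\}=\{p,p'\}$, and we take
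$$a=p,\qquad V=M\setminus\overline U,\qquad N=U\cup\{p'\}.$$
If $q(a)=q(b)$, then $q^{-1}(q(N))$ is a neighborhood of $a$, so it meets $V$. Then $q(V)\cap q(N)$ is a nonempty open set, each of whose points has at least two preimages. This contradicts Step 2. So $q$ is bijective. Each stabilizer now has only one irreducible representation, and is therefore trivial.

\smallskip
\emph{Step 4. The space $Y$ cannot be Hausdorff.}

An Huef \cite{anHuef} proved that if the crossed product of a free action is a Fell algebra, then every point has a neighborhood meeting only finitely many of its translates. By freeness, the neighborhood can be chosen disjoint from its other translates. So $Y\to Q\cong T$ is a covering with deck group $\Gamma$.

Choose continuous sections $\tau$ near $p$ and $\tau'$ near $p'$. Choose a connected open neighborhood $N_0$ of $p$ in $M$ so small that both sections are defined on $N_0\cap U$. This set is connected, so $\tau'=\gamma\tau$ on it for a single $\gamma\in\Gamma$. Take a sequence $u_k\in N_0\cap U$ converging to $p$. In $T$ it also converges to $p'$. Hence $\tau'(u_k)$ converges both to $\gamma\tau(p)$ and to $\tau'(p')$. These two points lie in different orbits, which contradicts the Hausdorff property of $Y$.
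\end{proof}

\begin{corolario}
Every nontrivial countable group has a free partial action on a one-dimensional locally compact space for which the envelope algebra of \cite{Abadie,EGG} cannot be replaced by a commutative one, even after changing the discrete group, without changing the Morita equivalence class of the crossed product.
\end{corolario}

\begin{observacao}
For $G=\Z$ and $g=1$, the action in Theorem \ref{thm:cstar} is generated by a single partial homeomorphism. By Example \ref{ex:free}, no action of this kind on the Cantor set can have the same property.
\end{observacao}

\end{document}
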